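\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\das}{D_{(A,\s)}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
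\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{The number of hermitian squares in Artin's theorem for algebras with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Astier and Unger described the totally positive elements of an algebra with involution as weighted sums of hermitian squares, of unspecified length. We bound this length in terms of the length $p$ that is needed, for the same central weights, in the base field. With no positivity hypothesis on the algebra or on the noncentral weight, $2n+12p$ terms per central weight suffice in degree $n$, and the coefficient $2$ is optimal. For positive involutions any power of two greater than $p$ suffices, whatever the degree.
\end{abstract}

\section{Introduction}

Let $(A,\s)$ be an algebra with involution of degree $n$ over a field $F$, and let $Y$ be the set of orderings of $F$ at which given elements $b_1,\ldots,b_t$ are positive. Astier and Unger \cite[Theorem~3.6]{AU1} proved the following form of Artin's theorem. If $a$ is an invertible symmetric element of maximal signature on $Y$, then a symmetric element $u$ is maximal on $Y$ if and only if
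\begin{equation}\label{rep}
u=\sum_{e\in\{0,1\}^t} b_1^{e_1}\cdots b_t^{e_t}\sum_{i=1}^N \s(x_{e,i})\,a\,x_{e,i}
\end{equation}
for some $N$ and some $x_{e,i}\in A$. Their proof rests on the local-global principle of Lewis and Unger \cite{LU} and does not control $N$. We compare $N$ with the least number $p$ that works in the commutative case $A=F$, $a=1$, for the same $b_1,\ldots,b_t$. This number is at most the Pythagoras number of $F$ and can be much smaller.

Our first result removes the hypothesis on $a$ from the question of length. For every invertible symmetric $a$, an element of the form \eqref{rep} can be so written with $N=2n+12p$ (Theorem~\ref{thmA}). In particular this bounds the Pythagoras number of every algebra with involution linearly in its degree. There are examples with $p=2$ that need $N=2n$, and examples in every degree that need $N\geq p$ (Proposition~\ref{sharp}).

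Our second result (Theorem~\ref{thmB}) makes the theorem of Astier and Unger effective. Let $2^k$ be the least power of two greater than $p$. If $a$ is definite on $Y$, as in the theorem of Procesi and Schacher \cite[Theorem~5.4]{PS}, then $N=2^k$ suffices. Unless $p$ is itself a power of two, this is the very power of two that $F$ requires. For all involutions of the first kind $N=2^{k+1}$ suffices. The cases in which we have not determined the best bound are listed in Remark~\ref{open}.

The Gram matrix method, cf.\ \cite{CLR}, gives the elementary bound $N=p\dim_FA$. Quantitative forms of the local-global principle, depending on the degree, were studied by Becher and Unger \cite{BU}. Mandal and Soman \cite{MS} showed that a sum of hermitian squares over a pythagorean field need not be a hermitian square. Like Procesi and Schacher, we pass to commutative subalgebras of $A$. This leads to the growth of lengths in field extensions, cf.\ \cite{BZ}, and to sums of squares of linear forms, cf.\ \cite{BLOP}. Section~\ref{sec3} treats both questions relative to $b_1,\ldots,b_t$. We first solve the equations approximately on a space of real places, using the real holomorphy ring \cite{Be} and covering dimension (studied for these spaces in \cite{Ba}). We then remove the error by a norm computation, in the spirit of Scharlau's norm principle.

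\section{Algebras with involution, preorderings and places}

Fields have characteristic different from $2$. Our general references are \cite{KMRT}, \cite{Lam} and \cite{Sch}, and our notation for hermitian forms is that of \cite{AU1}.

\subsection{Pfister forms and preorderings}\label{sec:pre}

For a quadratic form $\vf$ over $F$, let $D_F(\vf)$ be its set of nonzero values. We write $\leq$ for being a subform. Throughout we fix $b_1,\ldots,b_t\in F^\x$, with $t\geq0$, and put
\[\pi=\qf{1,b_1}\ox\cdots\ox\qf{1,b_t},\qquad Y=\{P\in X_F\mid b_1,\ldots,b_t\in P\},\]
where $X_F$ is the space of orderings of $F$. The entries of $\pi$ are the products $b^e=b_1^{e_1}\cdots b_t^{e_t}$ with $e\in\{0,1\}^t$. Let $T$ be the set of sums of elements $b^ey^2$ with $y\in F$, so that $T=\bigcap_{P\in Y}P$. (If $Y=\varnothing$, then $T=F$.) Over an extension field $L$ we write $Y_L$ and $T_L$.

\begin{defi}
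We denote by $p_\pi(F)$ the least positive integer $p$ such that $T\setminus\{0\}\subseteq D_F(p\x\pi)$, or $\infty$ if there is none.
\end{defi}

For $\pi=\qf1$ this is the Pythagoras number $p(F)$. If $\nu=\qf{\nu_1,\ldots,\nu_r}$ is another Pfister form, the set that corresponds to $T$ for $\pi\ox\nu$ is $\nu_1T+\cdots+\nu_rT$. Hence
\begin{equation}\label{mono}
p_{\pi\ox\nu}(F)\leq p_\pi(F)\leq p(F).
\end{equation}
The inequalities can be strict. For example, $p_\pi(F)=1$ if $F$ has transcendence degree at most $t$ over a real closed field, since $I^{t+1}F$ is then torsion free.

\emph{From now on $p$ is an integer with $p\geq p_\pi(F)$, and $2^k$ is the least power of two greater than $p$.} Thus $2^k\leq 2p$.

\begin{remark}\label{empty}
If $Y=\varnothing$, then $(p+1)\x\pi$ is isotropic. So $2^k\x\pi$ is hyperbolic, and represents every element of every commutative $F$-algebra.
\end{remark}

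\subsection{Algebras with involution}\label{sec:alg}

Let $(A,\s)$ be an $F$-algebra with involution: $A$ is finite-dimensional and simple with centre $K$, and $F$ is the fixed field of $\s$ in $K$. Let $n=\deg A$. We put $d=n/2$ if $\s$ is symplectic, and $d=n$ otherwise. For a hermitian form $h$ over $(A,\s)$, we denote by $\das(h)$ the set of its values $h(x,x)$ and by $h^\ns$ its nonsingular part.

An ordering $P$, with real closure $F_P$, is \emph{non-nil} if $\s$ is orthogonal and $A\ox F_P$ is split, or $\s$ is symplectic and $A\ox F_P$ is not split, or $\s$ is unitary and $K\ox F_P$ is a field. A tuple of reference forms $\eta$ determines signatures $\sign^\eta_P$, which vanish at the nil orderings \cite[\S2.3]{AU1}. A nonsingular form is \emph{$\eta$-maximal at $P$} if its signature is the largest among the nonsingular forms of its rank. An element $u\in\Sym(A,\s)$ is $\eta$-maximal at $P$ if $\qf u_\s^\ns$ is.

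\begin{thm}[{\cite[Theorem~3.6]{AU1}}]\label{AU}
Let $a\in\Sym(A,\s)^\x$ be $\eta$-maximal at all $P\in Y$. Then $u\in\Sym(A,\s)$ is $\eta$-maximal at all $P\in Y$ if and only if $u\in\das(2^r\x\pi\ox\qf a_\s)$ for some $r\in\N$.
\end{thm}

Given $a\in\Sym(A,\s)^\x$, the involution $*=\Int(a^{-1})\circ\s$ has the same type as $\s$, and $\s(y)ay=ay^*y$ for all $y\in A$. So for every quadratic form $\vf$ over $F$,
\begin{equation}\label{scale}
u\in\das(\vf\ox\qf a_\s)\iff a^{-1}u\in D_{(A,*)}(\vf\ox\qf1_*).
\end{equation}
We call $a$ \emph{definite at $P$} if $*$ is positive at $P$. This means that $(A\ox F_P,*)$ is a matrix algebra over $F_P$, $F_P(\sqrt{-1})$ or $(-1,-1)_{F_P}$ with the conjugate transpose involution. Equivalently, $P$ is non-nil and $\qf a_\s$ becomes definite over $F_P$, cf.\ \cite[Proposition~4.4, Remark~4.7]{AU1}.

Assume that $F$ is infinite. We call $x\in\Sym(A,*)$ \emph{regular} if $L=F[x]$ is \'etale of dimension $d$. Let $C$ be the centralizer of $L$ in $A$. The following facts are checked over an algebraic closure of $F$, where $x$ can be diagonalized.
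\begin{enumerate}[(a)]
\item The regular elements form a nonempty Zariski open subset of $\Sym(A,*)$.
\item Write $L=\prod L_j$, with $L_j$ fields, and accordingly $C=\prod C_j$. Then $C_j$ is $L_j$, $L_j\ox K$ or a quaternion algebra over $L_j$, according as $\s$ is orthogonal, unitary or symplectic. The involution $*$ restricts to the canonical involution of $C_j$.
\item $A$ is a free left $C$-module of rank $d$.
\end{enumerate}
The norm form $\nu_j(c)=c^*c$ of $C_j$ is a Pfister form over $L_j$.

\subsection{Places}\label{sec:places}

Assume that $Y\neq\varnothing$. Every ordering $P$ induces a place $\xi_P:F\to\R\cup\{\infty\}$. The set $M=\{\xi_P\mid P\in Y\}$ is a compact Hausdorff space for the topology of pointwise convergence. Let $\CO$ be the ring of elements of $F$ that are finite at all real places. Its image is dense in $C(M,\R)$ by the Stone--Weierstrass theorem, cf.\ \cite{Be}.

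Let $L/F$ be a finite field extension and let $\CO_L$ be the integral closure of $\CO$ in $L$. Let $Z_L$ be the space of places $\zeta:L\to\C\cup\{\infty\}$ with $\zeta|_F\in M$, again with the topology of pointwise convergence. It is compact Hausdorff, complex conjugation acts on it, and $\CO_L$ consists of elements that are finite on it. Extend $\xi_P$ to a complex place of $F_P(\sqrt{-1})$. The places in $Z_L$ above $\xi_P$ are the composites of this place with the $F$-embeddings $L\to F_P(\sqrt{-1})$. In particular the fibres of $Z_L\to M$ are finite.

We say that $c\in L^\x$ is a \emph{square at $\zeta$} if $\zeta(cy^2)$ is finite and nonzero for some $y\in L$, and is moreover positive in case $\zeta$ is real. The residue field of $\zeta$ is dense in $\R$ or in $\C$, so $\zeta(cy^2)$ can then be made arbitrarily close to $1$. The squares at $\zeta$ form a group, and being a square at $\zeta$ is an open condition on $\zeta$. For $\xi\in M$ let
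\[S_\xi=\{e\in\{0,1\}^t\mid b^e\text{ is a square at }\xi\}.\]
Since the $b^e$ are positive at an ordering that induces $\xi$, this is also the set of those $e$ for which $b^e$ has even value.

\begin{lemma}\label{largest}
If $\zeta$ is induced by an ordering in $Y_L$ and $x\in T_L\setminus\{0\}$, then $xb^e$ is a square at $\zeta$ for some $e$.
\end{lemma}

\begin{proof}
Write $x$ as a sum of $r$ terms $b^ey^2$. The largest lies between $x/r$ and $x$.
\end{proof}

\begin{lemma}\label{dense}
\begin{enumerate}[$(i)$]
\item Every continuous function $Z_L\to\R$ that is invariant under conjugation is a uniform limit of elements of $\CO_L$.
\item If $c$ is a square at $\zeta$ and $\ve>0$, there is $y\in L$ with $cy^2\in\CO_L$ and $|\zeta(cy^2)-1|<\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the valuation ring of $\xi\in M$ and $V'$ its integral closure in $L$. The valuation rings of $L$ above $V$ are the localizations of $V'$ at its maximal ideals, and $V'$ maps onto the product of their residue fields \cite[\S3.2]{EP}. The residue field of $V$ is dense in $\R$. Hence every complex function on the fibre over $\xi$ that commutes with conjugation can be approximated by elements of $V'$. If $y\in V'$ satisfies a monic equation with coefficients $\gamma_l\in V$, then $\rho=(1+\sum\gamma_l^2)^{-1}$ satisfies $\rho y\in\CO_L$ and $\xi(\rho)>0$. So elements of $\CO_L$ suffice for this approximation.

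$(i)$ An approximation on the fibre over $\xi$ remains valid above a neighbourhood of $\xi$. Patch finitely many of them, using elements of $\CO$ that approximate a partition of unity on $M$.

$(ii)$ Choose $y_0$ with $\zeta(cy_0^2)$ close to $1$. By the above there is $\beta\in\CO_L$ with $\zeta(\beta)\neq0$ and $\beta cy_0^2\in\CO_L$. Take $y=y_0\beta\gamma$, where $\gamma\in\CO_L$ and $\zeta(\gamma)$ is close to $\zeta(\beta)^{-1}$.
\end{proof}

We use three facts on the covering dimension of a compact Hausdorff space $X$, cf.\ \cite[\S\S3.1, 3.2]{En}.
\begin{enumerate}[(D1)]
\item If $X$ is a finite union of closed sets of dimension at most $r$, then $\dim X\leq r$.
\item If every continuous map from a closed subset of $X$ to the sphere $S^r$ extends to $X$, then $\dim X\leq r$.
\item (Ostrand) If $\dim X\leq r$, every open cover of $X$ is refined by a cover consisting of $r+1$ finite families, each made up of pairwise disjoint closed sets.
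\end{enumerate}

\section{Weighted sums of squares in finite extensions}\label{sec3}

\subsection{Approximate representations}

In this subsection $Y\neq\varnothing$.

\begin{lemma}\label{dim}
Let $X\subseteq M$ be a compact set on which $S_\xi=S$ is constant. Then $\dim X\leq p|S|$.
\end{lemma}

\begin{proof}
Let $r=p|S|$ and $q=p\x\pi\perp\qf1$. By (D1) we may shrink $X$, and so assume that $q=\qf{c_0,c_1,\ldots}$, where $c_0,\ldots,c_r$ are finite and positive on $X$ and the other $c_i$ have odd value at every point of $X$.

Let $y$ be a vector with $q(y)=1$. Each $c_iy_i^2$ lies between $0$ and $1$ at all orderings in $Y$. So it is finite on $X$, and for $i>r$ it vanishes on $X$. Therefore
\[\hat y(\xi)=\bigl(\sqrt{\xi(c_i)}\,\xi(y_i)\bigr)_{0\leq i\leq r}\]
defines a continuous map $X\to S^r$.

Let $X_0\subseteq X$ be closed and nonempty, and let $f:X_0\to S^r$ be continuous. Choose a vector $x$ with $x_0,\ldots,x_r\in\CO$ and all other coordinates zero, such that $\hat x$, defined by the same formula, is close to $f$ on $X_0$. Then $c=q(x)$ is a nonzero element of $T$ that is close to $1$ on $X_0$. Since $p\x\pi$ represents $c$, we have $\qf{c,1}\leq q$. By Witt's theorem there is a vector $z$ orthogonal to $x$ with $q(z)=1$. Then
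\[y=\frac{2x+(1-c)z}{1+c}\]
satisfies $q(y)=1$, and $\hat y$ is close to $f$ on $X_0$. Thus $f$ is homotopic to the restriction of $\hat y$, and so extends to $X$ by the homotopy extension theorem. We conclude by (D2).
\end{proof}

\begin{prop}\label{approx}
Let $\theta=\qf{c_1,\ldots,c_N}$ be a nonsingular quadratic form over a finite field extension $L$ of $F$. Assume that for every $\zeta\in Z_L$, with restriction $\xi\in M$, more than $p|S_\xi|$ of the $c_i$ are squares at $\zeta$. Then for every $\ve>0$ the form $\theta$ represents an element $v$ with $|\zeta(v)-1|<\ve$ for all $\zeta\in Z_L$.
\end{prop}

\begin{proof}
Let $Z$ be the quotient of $Z_L$ by conjugation. For $z\in Z$ let $I(z)$ be the set of those $i$ for which $c_i$ is a square at $z$, and let $S(z)=S_{z|_F}$. Call a subset of $Z$ \emph{$i$-small} if there is $y\in L$ such that $c_iy^2\in\CO_L$ and $|c_iy^2-1|<\ve/2$ on this subset. By Lemma~\ref{dense}$(ii)$, the point $z$ has an $i$-small neighbourhood for every $i\in I(z)$.

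We claim that there are finite families $\CD_1,\ldots,\CD_N$, where $\CD_i$ consists of pairwise disjoint $i$-small compact sets, such that the interiors of all these sets cover $Z$.

Near a given point the sets $I(z)$ and $S(z)$ can only grow. Hence
\[Z_j=\{z\in Z\mid |I(z)|+|S(z)|\leq j\}\]
is closed, and both sets are locally constant on $Z_j\setminus Z_{j-1}$. We have $Z_0=\varnothing$, and $Z_j=Z$ for large $j$. Suppose that we have families $\CD_i$ as above whose interiors cover $Z_{j-1}$. The part of $Z_j$ that these interiors do not cover is a finite disjoint union of compact sets $R$, on each of which $I(z)=I$ and $S(z)=S$ are constant. For each $i$, choose pairwise disjoint $i$-small open neighbourhoods $D^+$ of the sets $D\in\CD_i$.

Call a subset of $R$ \emph{fine} if it is $i$-small for all $i\in I$, and is contained in $D^+$ whenever it meets a set $D$ of one of the families. Every point of $R$ has a fine neighbourhood in $R$. Let $X$ be the image of $R$ in $M$. The map $R\to X$ is closed and has finite fibres. So every point of $X$ has a closed neighbourhood whose preimage is a finite disjoint union of fine compact sets. By Lemma~\ref{dim} we have $\dim X\leq p|S|<|I|$. Applying (D3) to $X$ and taking preimages, we cover $R$ by finite families $\mathcal E_i$ ($i\in I$), each made up of pairwise disjoint fine compact sets.

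A set in $\mathcal E_i$ meets at most one $D\in\CD_i$. If it meets one, unite it with that $D$; the union remains in $D^+$. Otherwise add it to $\CD_i$ as a new member. Do this for all the sets $R$, and then enlarge all members slightly. The new families have the required form and their interiors cover $Z_j$. The claim follows by induction.

Choose continuous functions $\tau_D:Z\to\R$, supported in $D$, with $\sum_i\sum_{D\in\CD_i}\tau_D^2=1$. For $D\in\CD_i$ choose $y_D$ as in the definition of $i$-smallness. By Lemma~\ref{dense}$(i)$ we can approximate $\tau_D$ by some $\chi_D\in\CO_L$. Put
\[v=\sum_{i=1}^N c_i\Bigl(\sum_{D\in\CD_i}\chi_Dy_D\Bigr)^2.\]
For $D,D'\in\CD_i$ the element $c_iy_Dy_{D'}$ lies in $\CO_L$, because its square does. Moreover $\tau_D\tau_{D'}=0$ if $D\neq D'$. So $\zeta(v)$ can be made uniformly as close as we wish to $\sum_i\sum_{D\in\CD_i}\tau_D(\zeta)^2\zeta(c_iy_D^2)$, which is within $\ve/2$ of $1$.
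\end{proof}

The next lemma absorbs the error by means of a single weight from $F$.

\begin{lemma}\label{error}
For every $r\geq1$ there is $\ve_r\in(0,1)$ with the following property. Let $f\in F[X]$ be monic of degree $r$. Assume that for all $\xi\in M$ the coefficients of $f$ are finite at $\xi$, and the complex roots of $\xi(f)$ are within $\ve_r$ of $1$. Then there is $\lambda\in T\setminus\{0\}$ such that $v\in D_L(\qf{1,\lambda})$ for every extension field $L$ of $F$ and every root $v\in L$ of $f$.
\end{lemma}

\begin{proof}
The product
\[\Phi=\prod_{\delta\in\{-1,1\}^r}\Bigl(r-1-\sum_{j=1}^r\delta_j\sqrt{V_j}\Bigr)\]
is a symmetric polynomial in $\Z[V_1,\ldots,V_r]$. Separating the factors according to $\delta_1$ gives $\Phi=\alpha^2-V_1\beta^2$, where $\alpha,\beta\in\Z[V_1,\ldots,V_r]$ are symmetric in $V_2,\ldots,V_r$. At $(1,\ldots,1)$ one factor of $\Phi$ equals $-1$ and all others are positive. Choose $\ve_r$ such that $\Phi$ has negative real part whenever all $V_j$ are within $\ve_r$ of $1$.

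Let $-\lambda\in F$ be the value of $\Phi$ at the roots of $f$. Then $\xi(\lambda)>0$ for all $\xi\in M$, so $\lambda\in T\setminus\{0\}$. If we take $v$ as the first root, then $\alpha$ and $\beta$ take values in $L$, and $v\beta^2=\alpha^2+\lambda$. If $\beta\neq0$ we are done. If $\beta=0$, then $\qf{1,\lambda}$ is isotropic over $L$, hence universal.
\end{proof}

By Section~\ref{sec:places}, the lemma applies to the characteristic polynomial of an element $v\in L$ that is within $\ve_{[L:F]}$ of $1$ on $Z_L$. Since $\lambda\in D_F(p\x\pi)$, such an element satisfies
\begin{equation}\label{close}
v\in D_L((p+1)\x\pi)\subseteq D_L(2^k\x\pi).
\end{equation}

\subsection{Exact representations}

We call $L/F$ \emph{totally real over $Y$} if $L\ox F_P$ is a product of copies of $F_P$ for all $P\in Y$.

\begin{prop}\label{ext}
Let $L/F$ be a finite field extension.
\begin{enumerate}[$(i)$]
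\item If $L$ is totally real over $Y$, then $p_\pi(L)\leq2^k$.
\item In general, $p_\pi(L)\leq 2^{k+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Remark~\ref{empty} we may assume that $Y\neq\varnothing$. Let $x\in T_L\setminus\{0\}$. Recall that the nonzero values of a Pfister form are a group.

$(i)$ Let $\zeta\in Z_L$ lie above $\xi$. Then $\zeta$ is induced by an ordering in $Y_L$, so $xb^{e_0}$ is a square at $\zeta$ for some $e_0$, by Lemma~\ref{largest}. The same holds for $xb^{e_0}b^e$ for all $e\in S_\xi$. Thus at least $(p+1)|S_\xi|$ entries of $(p+1)\x\qf{x^{-1}}\ox\pi$ are squares at $\zeta$. By Proposition~\ref{approx} there is $v$, close to $1$ on $Z_L$, with $xv\in D_L(2^k\x\pi)$. By \eqref{close} it follows that $x\in D_L(2^k\x\pi)$.

$(ii)$ Let $E=L(\sqrt{-x})$, so that $Y_E=\varnothing$. We claim that at every $\zeta\in Z_E$ some $-b^{e_0}$ is a square. If $\zeta$ is not real, then $-1$ is a square at $\zeta$. If $\zeta$ is real, take a vanishing sum of nonzero terms $b^ey^2$ in $E$. Divide it by a term of least value and apply $\zeta$. One term becomes $1$, so another becomes negative, which proves the claim.

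As in $(i)$, Proposition~\ref{approx} now applies to $(p+1)\x\qf{-1}\ox\pi$ over $E$. It gives $v$, close to $1$ on $Z_E$, with $-v\in D_E(2^k\x\pi)$. By \eqref{close} we get $-1\in D_E(2^k\x\pi)$. So $\vf=2^{k+1}\x\pi$ is isotropic over $E$. If $\vf$ is isotropic over $L$, it represents $x$. Otherwise $\vf_L$ has a subform $\qf{c,cx}$, cf.\ \cite[Chapter~VII, Theorem~3.1]{Lam}, and again $x\in D_L(\vf)$.
\end{proof}

We next represent forms instead of elements. Let $C$ be $F$, a quadratic field extension of $F$ or a quaternion division algebra over $F$, with its canonical involution and its norm form $\nu$. By Jacobson's theorem \cite[Chapter~10, \S1]{Sch}, a nonsingular hermitian form $\qf{w_1,\ldots,w_r}_C$ is determined up to isometry by its trace form $\nu\ox\qf{w_1,\ldots,w_r}$.

\begin{prop}\label{forms}
Assume that $p$ is a power of two. Let $w_1,\ldots,w_r\in F^\x$ be represented by multiples of $\pi\ox\nu$. Then
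\[\qf{w_1,\ldots,w_r}_C\leq(2r+3p)\x\pi\ox\qf1_C.\]
\end{prop}

\begin{proof}
Let $\Pi=\pi\ox\nu$. By \eqref{mono} we may apply the previous results with $\Pi$ in place of $\pi$. In this proof $Y$, $T$, $M$ and $S_\xi$ refer to $\Pi$.

If $Y=\varnothing$, then $2p\x\pi\ox\qf1_C$ is hyperbolic. So $(2r+2p)\x\pi\ox\qf1_C$ has Witt index at least $r$, and contains every nonsingular form of dimension $r$. We may therefore assume that $Y\neq\varnothing$.

Let $h=(r+p)\x\pi\ox\qf1_C$. We construct pairwise orthogonal vectors $y_1,\ldots,y_r$ of $h$ whose values $w_i'=h(y_i,y_i)$ are such that $w_i'/w_i$ is close to $1$ on $M$. Suppose that $y_1,\ldots,y_{i-1}$ have been found, and let $\theta$ be the trace form of their orthogonal complement. Then
\begin{equation}\label{compl}
\theta\perp\nu\ox\qf{w_1',\ldots,w_{i-1}'}\simeq(r+p)\x\Pi.
\end{equation}

Fix $\xi=\xi_P$ with $P\in Y$. If a diagonal form $q$ is positive definite at $P$, let $s(q)$ be the number of its entries that are squares at $\xi$, that is, that have even value. This is an isometry invariant: it is the dimension over the residue field of
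\[\{y\mid\xi(q(y))\neq\infty\}\big/\{y\mid\xi(q(y))=0\}.\]
By Lemma~\ref{largest} we have $s(\qf{w_i^{-1}}\ox\Pi)=|S_\xi|$. For every $c\in P\setminus\{0\}$ we have $s(\qf c\ox\nu)\leq s(\nu)\leq|S_\xi|$. So \eqref{compl} gives
\[s(\qf{w_i^{-1}}\ox\theta)\geq(r+p-i+1)|S_\xi|>p|S_\xi|.\]
Proposition~\ref{approx}, with $L=F$, now provides $y_i$.

Apply Lemma~\ref{error} to $\prod_i(X-w_i/w_i')$. We obtain a single $\lambda\in T\setminus\{0\}$ such that $\qf{w_i',\lambda w_i'}$ represents $w_i$ for every $i$. Hence
\[\qf{w_1,\ldots,w_r}_C\leq\qf{1,\lambda}\ox\qf{w_1',\ldots,w_r'}_C\leq h\perp\qf\lambda\ox h.\]
The Pfister form $p\x\Pi$ represents $\lambda$, so $\lambda$ is a similarity factor of $p\x\pi\ox\qf1_C$. Rounding $r+p$ up to a multiple of $p$, we get $\qf\lambda\ox h\leq(r+2p)\x\pi\ox\qf1_C$. The result follows.
\end{proof}

\section{Lengths of sums of hermitian squares}

\subsection{The case of an arbitrary weight}

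Recall that $d=n/2$ if $\s$ is symplectic, and $d=n$ otherwise.

\begin{thm}\label{thmA}
Let $a\in\Sym(A,\s)^\x$ be arbitrary and let $u\in\Sym(A,\s)$. The following statements are equivalent:
\begin{enumerate}[$(i)$]
\item $u\in\das(2^r\x\pi\ox\qf a_\s)$ for some $r\in\N$.
\item $u\in\das\bigl((2d+12p)\x\pi\ox\qf a_\s\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
Only $(i)\Rightarrow(ii)$ needs proof. Let $N=2d+12p$ and $x=a^{-1}u$. By \eqref{scale} we must show that $N\x\pi\ox\qf1_*$ represents $x$. If $Y=\varnothing$, apply Remark~\ref{empty} to $F[x]$. So assume that $Y\neq\varnothing$; in particular $F$ is infinite.

Choose any regular element of $\Sym(A,*)$, and let $L$ and $C$ be as in Section~\ref{sec:alg}. Let $f_1,\ldots,f_d$ be a basis of $A$ as a left $C$-module. By $(i)$ we have $x=\sum_i\beta_ix_i^*x_i$, where the $\beta_i$ are entries of $\pi$. Write $x_i=\sum_lc_{il}f_l$ with $c_{il}\in C$. Then
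\begin{equation}\label{gram}
x=\sum_{l,l'=1}^d f_l^*\,G_{ll'}\,f_{l'},\qquad\text{where}\quad G_{ll'}=\sum_i\beta_i\,c_{il}^*\,c_{il'}.
\end{equation}
It suffices to write the hermitian matrix $G\in M_d(C)$ in this shape with $(\beta_i)$ the list of entries of $N\x\pi$. Indeed, \eqref{gram} can then be read backwards. We may do this separately over each factor $C_j$.

Suppose that $C_j$ is not a division algebra. Then $-1=c^*c$ for some $c\in C_j$. Since $G=\bigl(\frac{G+1}2\bigr)^2-\bigl(\frac{G-1}2\bigr)^2$, already $2d$ terms with $\beta_i=1$ suffice.

Suppose that $C_j$ is a division algebra. By \eqref{gram}, all values of the hermitian form with Gram matrix $G$ are represented by a multiple of $\pi\ox\nu_j$. So this form is isometric to $\qf{w_1,\ldots,w_s}_{C_j}\perp0$, with $s\leq d$ and with the $w_i$ as in Proposition~\ref{forms}. By Proposition~\ref{ext}$(ii)$, that proposition applies over $L_j$ with $2^{k+1}$ in place of $p$. Since $2s+3\cdot2^{k+1}\leq N$, we obtain
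\[\qf{w_1,\ldots,w_s}_{C_j}\leq N\x\pi\ox\qf1_{C_j}.\]
Thus $G$ is the pullback of $N\x\pi\ox\qf1_{C_j}$ along a linear map, as required.
\end{proof}

Treating one weight at a time, we see that the theorem also holds for any diagonal form $\qf{a_1,\ldots,a_s}_\s$ with invertible entries, with the same bound. For $\pi=\qf1$ and $a=1$ it gives:

\begin{cor}
Every sum of hermitian squares in an $F$-algebra with involution of degree $n$ is a sum of $2n+12p(F)$ hermitian squares.
\end{cor}

Neither term of the bound can be dispensed with, and the first one is exact.

\begin{prop}\label{sharp}
Let $n\geq1$ and $\pi=\qf1$, and let $(A,\s)$ be $M_n(F)$ with the transpose involution.
\begin{enumerate}[$(i)$]
\item There are a real field $F$ with $p(F)=2$ and $a,u\in\Sym(A,\s)^\x$ such that $u\in\das(N\x\qf a_\s)$ if and only if $N\geq2n$.
\item For every $m\geq1$ there are a real field $F$ with $p(F)=m$ and $a,u\in\Sym(A,\s)^\x$ such that $u$ is represented by a multiple of $\qf a_\s$, but not by $(m-1)\x\qf a_\s$.
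\end{enumerate}
\end{prop}

\begin{proof}
Let $F_1$ be a real field and let $w_1,\ldots,w_n$ be nonzero sums of squares in $F_1$. Put
\[F=F_1(\!(t_2)\!)\cdots(\!(t_n)\!),\qquad a=\diag(1,t_2,\ldots,t_n),\qquad u=\diag(w_1,\ldots,w_n).\]
Then $p(F)=p(F_1)$. The form $N\x\qf a_\s$ represents $u$ if and only if $\qf{w_1,\ldots,w_n}\leq N\x\qf{1,t_2,\ldots,t_n}$. By Springer's theorem this is equivalent to
\begin{equation}\label{res}
\qf{w_1,\ldots,w_n}\leq N\x\qf1\quad\text{over }F_1.
\end{equation}

$(ii)$ By Hoffmann's theorem \cite{Ho} there is a real field $F_1$ with $p(F_1)=m$. Take $w_1$ of length $m$.

$(i)$ Start from $F_0=\R(x_1,\ldots,x_n)$ and $w_i=1+x_i^2$. Adjoin the function fields of the conics $X_1^2+X_2^2=c$, for all nonzero sums of squares $c$, and repeat this countably often. Let $F_1$ be the union. Orderings extend to these function fields, so $F_1$ is real, and $p(F_1)\leq2$ by construction.

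The form $\qf{1,w_1,\ldots,w_n}$ is anisotropic over $F_0(\sqrt{-1})$, as the valuation with uniformizers $x_i-\sqrt{-1}$ shows. All the conics become rational when $\sqrt{-1}$ is adjoined, so this form stays anisotropic over $F_1(\sqrt{-1})$. In particular $p(F_1)=2$.

Clearly \eqref{res} holds for $N\geq2n$. Conversely, if it holds, then $\qf{1,w_1,\ldots,w_n}\leq(N+1)\x\qf1$. Over $F_1(\sqrt{-1})$ the latter form has a totally isotropic subspace of dimension $\lfloor(N+1)/2\rfloor$. Hence $n+1\leq\lceil(N+1)/2\rceil$, that is, $N\geq2n$.
\end{proof}

\subsection{The case of a maximal weight}

For the weights that occur in Theorem~\ref{AU} the degree can usually be removed from the bound. We first record when such a weight is definite, cf.\ \cite[\S6.2]{AU2}.

\begin{lemma}\label{first}
Let $\s$ be of the first kind and let $P$ be non-nil. If $a\in\Sym(A,\s)^\x$ is $\eta$-maximal at $P$, then $a$ is definite at $P$.
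\end{lemma}

\begin{proof}
By Merkurjev's theorem \cite{Me}, $A$ is Brauer equivalent to a tensor product $B$ of quaternion algebras. Each factor has an involution that is positive at $P$. If the factor does not split over $F_P$, take the canonical involution. Otherwise choose standard generators $i,j$ with $i^2<_P0<_Pj^2$, and take $i\mapsto-i$, $j\mapsto j$.

The product $\tau$ of these involutions is positive at $P$. So it is orthogonal if $B\ox F_P$ is split, and symplectic otherwise. As $P$ is non-nil, $\tau$ and $\s$ have the same type. By Morita theory $\qf1_\tau$ corresponds to a hermitian form over $(A,\s)$ that is definite over $F_P$. A suitable multiple of a rank one summand of this form is $\qf{a'}_\s$ for some $a'\in\Sym(A,\s)^\x$. So $a'$ is definite at $P$, and $\sign_P^\eta\qf a_\s\geq|\sign_P^\eta\qf{a'}_\s|$ forces $a$ to be definite as well.
\end{proof}

\begin{remark}\label{cubic}
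Positive involutions are stated in \cite[\S6.2]{AU2} to exist at non-nil orderings for all types. We do not use this, because the unitary case needs a restriction. Let $F=\R(\!(s_1)\!)(\!(s_2)\!)$. Consider the division algebra over $F(\sqrt{-1})$ with generators $x,y$ and relations $x^3=s_1$, $y^3=s_2$, $yx=\omega xy$, where $\omega$ is a primitive cube root of unity. It has a unitary involution over $F$ that fixes $x$ and $y$, and no ordering is nil. A noncentral symmetric element for an involution that is positive at $P$ would generate a cubic extension of $F$ that splits over $F_P$. But every cubic extension of $F$ is of the form $F(\sqrt[3]c)$.
\end{remark}

\begin{thm}\label{thmB}
Let $a\in\Sym(A,\s)^\x$ be $\eta$-maximal at all $P\in Y$. Put
\begin{enumerate}[\rm(a)]
\item $N=2^k$, if $a$ is definite at all $P\in Y$;
\item $N=2^{k+1}$, if $a$ is definite at all non-nil $P\in Y$, which is always so when $\s$ is of the first kind;
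\item $N=2\ind A+12p$, in the remaining case.
\end{enumerate}
For $u\in\Sym(A,\s)$ the following statements are equivalent:
\begin{enumerate}[$(i)$]
\item $u$ is $\eta$-maximal at all $P\in Y$.
\item $u\in\das(N\x\pi\ox\qf a_\s)$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertion on the first kind is Lemma~\ref{first}, and $(ii)\Rightarrow(i)$ follows from Theorem~\ref{AU}. Assume $(i)$ and let $x=a^{-1}u$. By Remark~\ref{empty} we may assume that $Y\neq\varnothing$. By Theorem~\ref{AU} and \eqref{scale},
\begin{equation}\label{cone}
x\text{ is represented by a multiple of }\pi\ox\qf1_*.
\end{equation}
So $x$ is a positive semidefinite hermitian matrix in $A\ox F_P$ for every $P\in Y$ at which $a$ is definite.

(a) For every $P\in Y$, the roots of the minimal polynomial of $x$ over $F$ are simple, lie in $F_P$ and are nonnegative. Hence $F[x]$ is a product of fields $L_j$ that are totally real over $Y$, and the image of $x$ in $L_j$ lies in $T_{L_j}$. By Proposition~\ref{ext}$(i)$, the form $2^k\x\pi$ represents $x$ over $F[x]$. The elements of $F[x]$ are $*$-symmetric, so $(ii)$ follows from \eqref{scale}.

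(b) We first reduce to the case where $x$ is invertible and regular. Let $h\leq\qf a_\s$ be a nonsingular subform such that $\qf u^\ns_\s\perp h$ has the same rank as $\qf a_\s$. (In the split symplectic case all nonsingular forms have even rank, so $h$ exists there too.) Then $\qf u_\s^\ns\perp h\simeq\qf{u'}_\s$ with $u'$ invertible. The element $u'$ is represented by $\qf{u,a}_\s$, and $u$ is represented by $\qf{u'}_\s$. So we may replace $u$ by $u'$, and \eqref{cone} still holds. The map $g\mapsto g^*xg$ from $A$ to $\Sym(A,*)$ now has surjective differential at $1$, and so is dominant. Replacing $x$ by $g^*xg$ for a suitable $g\in A^\x$, we may assume that $x$ is regular.

Let $L=F[x]$, and let $L_j$, $C_j$ and $\nu_j$ be as in Section~\ref{sec:alg}. Let $Q$ be an ordering of $L_j$ at which $\pi\ox\nu_j$ is positive definite, and let $P=Q\cap F\in Y$. The ordering $Q$ corresponds to an idempotent $\epsilon\in L\ox F_P$, and
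\[\epsilon(A\ox F_P)\epsilon\cong C_j\ox_{L_j}F_P.\]
The right-hand side is $F_P$, $F_P(\sqrt{-1})$ or $(-1,-1)_{F_P}$, according as $\s$ is orthogonal, unitary or symplectic. So $P$ is non-nil, and $a$ is definite at $P$. The image of $x$ in $L_j\subseteq F_P$ is an eigenvalue of a positive definite matrix. It is therefore positive at $Q$.

This holds for all such $Q$, so $x$ is represented over $L_j$ by a multiple of $\pi\ox\nu_j$. By \eqref{mono} and Proposition~\ref{ext}$(ii)$, it is represented by $2^{k+1}\x\pi\ox\nu_j$. Since $\nu_j(c)=c^*c$, the form $2^{k+1}\x\pi\ox\qf1_*$ represents $x$ over $\prod C_j\subseteq A$. Now $(ii)$ follows from \eqref{scale}.

(c) Here $\s$ is unitary. Choose a Morita equivalence with a division algebra with involution $(D,\vartheta)$. It sends $\qf a_\s$ to some $\qf{a_1,\ldots,a_\ell}_\vartheta$, and $\qf u_\s^\ns$ to some $\qf{u_1,\ldots,u_s}_\vartheta$ with $s\leq\ell$. All $a_i$ and $u_i$ are maximal on $Y$ for the image of $\eta$, cf.\ \cite[Proposition~3.2]{AU1}. Theorems~\ref{AU} and \ref{thmA}, applied to $(D,\vartheta)$, give $\qf{u_i}_\vartheta\leq N\x\pi\ox\qf{a_i}_\vartheta$ for $i\leq s$. Adding these, we get $\qf u^\ns_\s\leq N\x\pi\ox\qf a_\s$, and $(ii)$ follows.
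\end{proof}

\begin{remark}\label{open}
Take $p=p_\pi(F)$. If $p$ is not a power of two, then $2^k$ is the least power of two for which Theorem~\ref{AU} holds with $A=F$, so the exponent in (a) is optimal. All values of $p$ occur \cite{Ho}. If $p$ is a power of two, the exponent in (a) is at most one too large, and we do not know whether it can be lowered.

In (b) the exponent that works for $F$ can be insufficient. Let $A=(-1,-1)_F$ over $F=\R(\!(s)\!)$, with an orthogonal involution, and let $\pi=\qf1$. Then $p=1$ and all orderings are nil. Yet $s$ is not a hermitian square, since neither $s$ nor $-s$ is a reduced norm. We do not know whether $2^{k+1}$ can be replaced by $2^k$ in (b), or whether the index can be removed from (c). Nor have we determined the best coefficient of $p$ in Theorem~\ref{thmA}.
\end{remark}

\subsection{The theorem of Procesi and Schacher}

Let $X_\s$ be the set of orderings at which $\s$ is positive. Let $b_1,\ldots,b_t\in F^\x$ be the entries of a diagonalization of the trace form $\mathrm{Trd}_A(\s(x)y)$, so that $Y=X_\s$. An element $u\in\Sym(A,\s)$ is totally positive in the sense of \cite{PS} if the form $\mathrm{Trd}_A(\s(x)uy)$ is positive semidefinite at all $P\in X_\s$. We obtain \cite[Theorem~5.4]{PS} with a number of squares per weight that does not depend on the algebra.

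\begin{cor}
Assume that $p(F)$ is finite, and let $N$ be the least power of two greater than $p_\pi(F)$, so that $N\leq2p(F)$. For $u\in\Sym(A,\s)$ the following statements are equivalent:
\begin{enumerate}[$(i)$]
\item $u$ is totally positive.
\item $u=\sum_{e\in\{0,1\}^t}b^e\sum_{i=1}^Ny_{e,i}^2$ with all $y_{e,i}\in F[u]$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem~4.16]{AU1}, $(i)$ holds if and only if $u$ is represented by a multiple of $\pi\ox\qf1_\s$. This gives $(ii)\Rightarrow(i)$. For the converse, use Remark~\ref{empty} if $X_\s=\varnothing$. Otherwise use the proof of Theorem~\ref{thmB}(a) with $a=1$, which only needs \eqref{cone}.
\end{proof}

\end{document}
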